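\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\H{\mathcal H}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\otime{\,\bar{\otimes}\,}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title{On maximal Haagerup and maximal non-(T) subalgebras
associated with higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a lattice in $G=\PSL_n(\RR)$, $n\geq3$, and let $P$ be a
minimal parabolic subgroup of $G$. The von Neumann algebra of the action
of $P$ on $\Gamma\backslash G$ is a type $III_1$ factor, and we show that it
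is a maximal Haagerup subalgebra of the algebra of the action of $G$. We
also determine the von Neumann subalgebras of $\L(\SL_n(\ZZ))$ that contain
a maximal parabolic subgroup, and obtain an explicit maximal non-(T)
subalgebra for every $n\geq3$. This answers two problems of Jiang and Skalski.
\end{abstract}

\section*{Introduction}

One way to study a non-injective von Neumann algebra is to look at its
largest subalgebras with a given approximation property. Zorn's lemma often
produces such subalgebras, but it does not identify them. The first concrete
example in a type $II_1$ factor is due to S.~Popa~\cite{Po1}, who proved that
a generator of a free group generates a maximal injective subalgebra of the
group factor. R.~Boutonnet and A.~Carderi~\cite{B-C} later found
examples in higher rank, among them the algebra of the upper triangular
matrices in $\L(\SL_n(\ZZ))$.

The \emph{Haagerup property} weakens injectivity by asking for compact,
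instead of finite rank, completely positive approximations of the identity.
M.~Choda~\cite{Ch} introduced it for finite algebras.
M.~Caspers and A.~Skalski~\cite{C-S}, and R.~Okayasu and
R.~Tomatsu~\cite{O-T}, extended it to arbitrary von Neumann algebras. At
the other extreme is \emph{property (T)} of A.~Connes and
V.~Jones~\cite{C-J}. A type $II_1$ factor cannot have both properties.

Y.~Jiang and Skalski~\cite{J-S} began the study of maximal Haagerup
subalgebras and of maximal subalgebras without property (T). Further
examples were given by Jiang~\cite{Ji}, who treated
$\L(\SL_2(\ZZ))\subseteq\L(\ZZ^2\rtimes\SL_2(\ZZ))$, and by I.~Chifan, S.~Das
and K.~Khan~\cite{C-D-K}, who used groups coming from Rips constructions.
All of these examples are finite. The paper~\cite{J-S} ends with a
list of problems. Problem~5.5 asks for explicit and natural maximal Haagerup
subalgebras of type $III$. Its authors point out that no natural obstruction
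to the Haagerup property seemed to be known beyond finite algebras.
Problem~5.4 asks for an explicit maximal non-(T) subalgebra of
$\L(\SL_n(\ZZ))$. We solve both problems.

Let $\Gamma$ be a lattice in $G=\PSL_n(\RR)$, $n\geq3$, and let $P$ be the
upper triangular subgroup. For a subgroup $Q$ with $P\subseteq Q\subseteq G$,
let $\M_Q$ be the von Neumann algebra on $L^2(G)$ generated by
$L^\infty(\Gamma\backslash G)$ and the right translations by $Q$. It is a
type $III_1$ factor unless $Q=G$. Our first result is that $\M_P$ is maximal
Haagerup in $\M_G$, and hence in every $\M_Q$.

The proof takes place in the commutants, which are the crossed products
$L^\infty(G/Q)\rtimes\Gamma$. There the intermediate algebras are known, by
a theorem of Boutonnet and C.~Houdayer~\cite{B-H,Ho}. The new
point is that $L^\infty(G/Q)\rtimes\Gamma$ has the Haagerup property only when
$Q=P$. The obstruction comes from the action of $\Gamma$ on tangent
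directions. For measure preserving actions, arguments of this kind are
due to M.~Burger~\cite{Bu}, A.~Ioana~\cite{Io}, and Ioana and
Y.~Shalom~\cite{I-S}. We adapt them to actions with no invariant measure.

Our second result concerns the stabilizer $H$ in $\SL_n(\ZZ)$, $n\geq3$, of a
proper non-zero rational subspace. After cutting by a minimal central
projection, every von Neumann algebra between $\L(H)$ and $\L(\SL_n(\ZZ))$
comes from a subgroup, which is either $H$ or of finite index. The stabilizer
of a plane then gives a maximal non-(T) subalgebra. For instance,
$\L(\ZZ^2\rtimes\GL_2(\ZZ))$ is maximal non-(T) in $\L(\SL_3(\ZZ))$.

There are six sections. Section 1 collects the results we quote. Section 2
proves the obstruction to the Haagerup property, and section 3 applies it to
Problem~5.5. Section 4 contains two lemmas on stabilizers of subspaces, which
are used in section 5 for Problem~5.4. Section 6 lists some remaining
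questions. General references are~\cite{Ta2} for von Neumann algebras,
\cite{Zi} for ergodic theory and~\cite{B-H-V} for property (T) of groups.

\section{Preliminaries}

We recall the two properties in question, the passage to commutants, and the
algebras attached to a lattice. All von Neumann algebras have separable
predual, and subalgebras share the identity of the ambient algebra.

\subsection{The Haagerup property}

Let $\varphi$ be a faithful normal state of $\M$, and let $\Omega$ be its
vector in the positive cone of $L^2(\M)$. The algebra $\M$ has the
\emph{Haagerup property} if there is a net of normal completely positive maps
$\Phi_j:\M\to\M$ with $\varphi\circ\Phi_j\leq\varphi$ such that the maps
\[
T_j:a\Omega\mapsto\Phi_j(a)\Omega
\]
extend to compact operators converging strongly to the identity.

We use the following facts from~\cite{C-S,O-T,C-O-S-T}. The property does not
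depend on $\varphi$. Injective algebras have it. It passes from an algebra to
its commutant. A tensor product has it if and only if both tensor factors do.
For a countable group $\Gamma$, the algebra $\L(\Gamma)$ has it if and only if
$\Gamma$ does~\cite{Ch}.

A subalgebra of $\M$ is \emph{maximal Haagerup} if it has the Haagerup property
and no strictly larger von Neumann subalgebra of $\M$ does.

\subsection{Property (T)}

A von Neumann algebra with a faithful normal tracial state has \emph{property
(T)} if every net of unital, trace preserving, completely positive maps that
converges to the identity pointwise in $\|\cdot\|_2$ converges uniformly on the
unit ball~\cite{C-J,Po2}. The algebra $\L(\Gamma)$ has property (T) if and only
if $\Gamma$ does. A finite direct sum has it if and only if each summand does.

A subalgebra is \emph{maximal non-(T)} if it fails property (T) and every
strictly larger von Neumann subalgebra has property (T).

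\subsection{Passing to commutants}

J.~Fang~\cite[Section 1.3]{Fa} studied maximal injective subalgebras through
their commutants, which are minimal injective extensions. The same device
applies to the Haagerup property.

\begin{Lemma}\label{dual}
Let $\B\subseteq\M$ be von Neumann algebras on a Hilbert space. Suppose that
$\B'$ is the only von Neumann algebra between $\M'$ and $\B'$ with the
Haagerup property. Then $\B$ is maximal Haagerup in $\M$.
\end{Lemma}
\begin{proof}
The algebra $\B=\B''$ has the Haagerup property. If $\B\subseteq\A\subseteq\M$
and $\A$ has it, then so does $\A'$, and $\M'\subseteq\A'\subseteq\B'$. Hence
$\A'=\B'$ and $\A=\B$.
\end{proof}

\subsection{The algebras attached to a lattice}

In this subsection and in sections 2 and 3, $G=\PSL_n(\RR)$ with $n\geq3$,
$\Gamma$ is a lattice in $G$, and $P$ is the upper triangular subgroup. The
letter $Q$ denotes a parabolic subgroup containing $P$. Thus $Q$ is the
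stabilizer of a flag $(\RR^k)_{k\in J}$, where
$\{0,n\}\subseteq J\subseteq\{0,1,\dots,n\}$ and $\RR^k$ is spanned by the first
$k$ standard basis vectors. We give $G/Q$ its $SO(n)$-invariant probability
measure. The Radon--Nikodym derivatives of the action of $G$ are then
continuous and strictly positive.

Let $\lambda$ and $\rho$ be the left and right regular representations of $G$.
Put
\[
\M_Q=\bigl(L^\infty(\Gamma\backslash G)\cup\rho(Q)\bigr)'',\qquad
\N_Q=\bigl(L^\infty(G/Q)\cup\lambda(\Gamma)\bigr)''.
\]
The next lemma is a case of a classical commutation relation;
see~\cite{Ta1}.

\begin{Lemma}\label{comm}
We have $\M_Q'=\N_Q$, and $\N_Q$ is canonically isomorphic to
$L^\infty(G/Q)\rtimes\Gamma$.
\end{Lemma}
\begin{proof}
A Borel fundamental domain $D$ identifies $L^2(G)$ with
$\ell^2(\Gamma)\otimes L^2(D)$. This shows that
\[
L^\infty(\Gamma\backslash G)'=\bigl(L^\infty(G)\cup\lambda(\Gamma)\bigr)''
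\cong L^\infty(G)\rtimes\Gamma .
\]
Conjugation by $\rho(q)$ fixes $\lambda(\Gamma)$ and translates the Fourier
coefficients on the right. So $\M_Q'$ consists of the elements whose Fourier
coefficients lie in $L^\infty(G/Q)$. In the regular representation of the
crossed product, these are the elements of
$L^\infty(G/Q)\otime\B(\ell^2(\Gamma))$ fixed by the diagonal action of
$\Gamma$. By the commutation theorem for crossed
products~\cite[Chapter X]{Ta2}, they form $L^\infty(G/Q)\rtimes\Gamma$.
\end{proof}

\begin{Lemma}\label{type}
If $Q\neq G$, then $\N_Q$ and $\M_Q$ are type $III_1$ factors. The factors
$\N_P$ and $\M_P$ are injective.
\end{Lemma}
\begin{proof}
A non-trivial element of $G$ fixes only a proper subvariety of $G/Q$, so
$\Gamma$ acts essentially freely. The modular function of $Q$ maps onto
$(0,\infty)$, and its kernel $Q_0$ is not compact. The Maharam extension of
the action on $G/Q$ is the action on $G/Q_0$, which is ergodic by Moore's
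theorem~\cite{Zi}. Hence $\N_Q$ is a type $III_1$ factor. Since $P$ is amenable,
the action of $\Gamma$ on $G/P$ is amenable~\cite{Zi}, and $\N_P$ is injective.
These properties pass to commutants.
\end{proof}

We need the following result of Boutonnet and Houdayer~\cite{B-H,Ho}, which
holds because $G$ is simple, has trivial center and has real rank at least
two. For an earlier theorem on intermediate algebras of crossed products,
see Y.~Suzuki~\cite{Su}.

\medskip
\noindent{\bf Noncommutative Factor Theorem.} \emph{Every von Neumann algebra
between $\L(\Gamma)$ and $L^\infty(G/P)\rtimes\Gamma$ equals
$L^\infty(G/Q)\rtimes\Gamma$ for a parabolic subgroup $Q\supseteq P$.}

\section{An obstruction to the Haagerup property}

The following lemma turns compact approximations of a crossed product into
measures close to the diagonal. It is a non-singular counterpart of a
construction in~\cite{Io}, and it holds for any countable group $\Gamma$.

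\begin{Lemma}\label{measures}
Let $\Gamma$ act by homeomorphisms on a compact metric space $Y$. Let $\mu$ be
a quasi-invariant probability measure such that the functions
$h_\gamma=(d\gamma_*\mu/d\mu)^{1/2}$ are continuous. Let $\vartheta:Y\to X$ be a
continuous map into a compact metric space such that $\vartheta_*\mu$ has no
atoms. If $L^\infty(Y,\mu)\rtimes\Gamma$ has the Haagerup property, then there
is a net of positive measures $\nu_j$ on $Y\times Y$, of mass at most one,
such that
\begin{enumerate}
\item[(i)] $\int F\,d\nu_j\to\int F(y,y)\,d\mu(y)$ for all $F\in C(Y\times Y)$;
\item[(ii)] $\nu_j\{(x,y):\vartheta(x)=\vartheta(y)\}=0$ for all $j$;
\item[(iii)] $\|\gamma_*\nu_j-(1\otimes h_\gamma^2)\nu_j\|\to0$ for all
$\gamma\in\Gamma$, where $\Gamma$ acts diagonally and the norm is the total
variation.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $\N=L^\infty(Y,\mu)\rtimes\Gamma$, with canonical unitaries $u_\gamma$.
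Let $\varphi$ be the composition of $\mu$ with the canonical conditional
expectation, and take $\Omega$, $\Phi_j$, $T_j$ as in 1.1. For the standard left
and right actions on $L^2(\N)$ we have
\[
f\Omega=\Omega f\quad(f\in L^\infty(Y,\mu)),\qquad
u_\gamma\Omega u_\gamma^*=\Omega h_\gamma .
\]
For the second identity, note that both sides lie in the positive cone and
define the same state.

Let $\H_j$ be the separated completion of $\N\odot L^2(\N)$ for the form
\[
\langle a\otimes\zeta,a'\otimes\zeta'\rangle
=\langle\Phi_j(a'^*a)\zeta,\zeta'\rangle .
\]
It is an $\N$-bimodule with normal actions
$b(a\otimes\zeta)c=ba\otimes\zeta c$. The left and right actions of $C(Y)$
give a representation of $C(Y\times Y)$. Let $\nu_j$ be the spectral measure of
the vector $\xi_j=1\otimes\Omega$. For bounded Borel functions $f,g$ on $Y$,
\begin{equation}\label{nu}
\int f(x)g(y)\,d\nu_j(x,y)=\langle f\xi_jg,\xi_j\rangle
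=\langle T_j(f\Omega),\bar g\Omega\rangle .
\end{equation}
The mass of $\nu_j$ is $\varphi(\Phi_j(1))\leq1$. Since $T_j$ tends strongly to
the identity, (i) follows from~(\ref{nu}).

Fix $j$ and $\varepsilon>0$. The unit vectors $\mu(E)^{-1/2}1_E\Omega$ tend
weakly to zero as $\mu(E)\to0$, and $T_j$ is compact. So there is $\eta>0$ such
that $\|T_j(1_E\Omega)\|\leq\varepsilon\mu(E)^{1/2}$ whenever $\mu(E)<\eta$.
Partition $X$ into finitely many Borel sets whose preimages $E_i$ have measure
less than $\eta$. The set in (ii) is contained in $\bigcup_iE_i\times E_i$, and
by~(\ref{nu})
\[
\sum_i\nu_j(E_i\times E_i)\leq\varepsilon\sum_i\mu(E_i)=\varepsilon .
\]
This proves (ii).

Fix $\gamma$ and put $u=u_\gamma$, $\zeta=\Omega h_\gamma$, $\zeta'=\Omega u^*$.
These are unit vectors and $u\zeta'=\zeta$. We have $u\xi_ju^*=u\otimes\zeta'$
and $\xi_jh_\gamma=1\otimes\zeta$, so
\[
\|u\xi_ju^*-\xi_jh_\gamma\|^2
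=\langle\Phi_j(1)\zeta',\zeta'\rangle
-2\,\mathrm{Re}\,\langle\Phi_j(u)\zeta',\zeta\rangle
+\langle\Phi_j(1)\zeta,\zeta\rangle .
\]
For $a,b\in\N$, the vectors $\Phi_j(a)\Omega b=(T_j(a\Omega))b$ converge to
$a\Omega b$. Hence the right side tends to $1-2+1=0$. The spectral measures of
$u\xi_ju^*$ and $\xi_jh_\gamma$ are $\gamma_*\nu_j$ and
$(1\otimes h_\gamma^2)\nu_j$. The spectral measures of two vectors $\xi,\xi'$
differ in norm by at most $\|\xi-\xi'\|(\|\xi\|+\|\xi'\|)$, and (iii) follows.
\end{proof}

We return to the notation of 1.4.

\begin{Lemma}\label{nomeasure}
Suppose $P\neq Q\neq G$. Then the flag of $Q$ has a member $V=\RR^k$,
$0<k<n$, such that $Q$ preserves no probability measure on the projective
space of $\Hom(V,\RR^n/V)$.
\end{Lemma}
\begin{proof}
The set $J$ is neither $\{0,n\}$ nor $\{0,1,\dots,n\}$. So there is $k\in J$ with
$0<k<n$ such that $k-1\notin J$ or $k+1\notin J$.

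Under a one-parameter unipotent group, every orbit in projective space
converges to a fixed point, and a fixed line consists of fixed vectors. An
invariant probability measure is therefore concentrated on lines of fixed
vectors. Let $e_{ab}$ be the standard matrix units. It suffices to show that no
non-zero $t\in\Hom(V,\RR^n/V)$ is fixed by all the groups $1+\RR e_{ab}$,
$a\neq b$, that lie in $Q$.

View $t$ as a matrix with rows $k+1,\dots,n$ and columns $1,\dots,k$. For
$a,b\leq k$, invariance under $1+\RR e_{ab}$ says that column $a$ is zero. For
$a,b>k$, it says that row $b$ is zero. The pairs $a<b$ leave only the entry
$t_{k+1,k}$. If $k-1\notin J$, then $Q$ contains $1+\RR e_{k,k-1}$. If
$k+1\notin J$, then $Q$ contains $1+\RR e_{k+2,k+1}$. In either case $t=0$.
\end{proof}

\begin{Theorem}\label{nonH}
The algebra $L^\infty(G/Q)\rtimes\Gamma$ has the Haagerup property if and only
if $Q=P$.
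\end{Theorem}
\begin{proof}
For $Q=P$ the algebra is injective. For $Q=G$ it is $\L(\Gamma)$, and $\Gamma$
is an infinite group with property (T). Suppose that $P\neq Q\neq G$ and that
the algebra has the Haagerup property.

Choose $V$ as in Lemma~\ref{nomeasure}. Let $Y=G/Q$ with its measure $\mu$, let
$X$ be the Grassmannian of $k$-planes with a Riemannian metric $d$, and let
$\vartheta:Y\to X$ be the equivariant map $gQ\mapsto gV$. Take measures $\nu_j$
as in Lemma~\ref{measures}.

Let $\pi:Z\to Y$ be the bundle whose fibre $Z_y$ is the projective space of the
tangent space of $X$ at $\vartheta(y)$. It is a compact $G$-space. Its fibre
$Z_0$ over the base point is the projective space of $\Hom(V,\RR^n/V)$. When
$\vartheta(x)\neq\vartheta(y)$, let $\beta(x,y)\in Z_y$ be the direction of a
shortest geodesic from $\vartheta(y)$ to $\vartheta(x)$, chosen in a Borel way.
By (ii), $\beta$ is defined $\nu_j$-almost everywhere. Passing to a subnet, we
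may assume that $\beta_*\nu_j$ converges weak* to a measure $m$ on $Z$. By (i),
$\pi_*m=\mu$.

Each $\gamma\in\Gamma$ is a diffeomorphism of the compact manifold $X$. So the
distance between $\gamma\beta(x,y)$ and $\beta(\gamma x,\gamma y)$ tends to zero
uniformly as $d(\vartheta(x),\vartheta(y))\to0$. By (i), the $\nu_j$-measure of
$\{d(\vartheta(x),\vartheta(y))\geq\varepsilon\}$ tends to zero for every
$\varepsilon>0$. Using (iii), we obtain for $F\in C(Z)$
\begin{align*}
\int F(\gamma\beta(x,y))\,d\nu_j
&=\int F(\beta(\gamma x,\gamma y))\,d\nu_j+o(1)\\
&=\int F(\beta(x,y))\,h_\gamma(y)^2\,d\nu_j+o(1).
\end{align*}
As $h_\gamma$ is continuous, this gives $\gamma_*m=(h_\gamma^2\circ\pi)\,m$.

Disintegrate $m=\int m_y\,d\mu(y)$, with $m_y$ a probability measure on $Z_y$.
Both $\gamma_*m$ and $(h_\gamma^2\circ\pi)m$ project to $\gamma_*\mu$. By
uniqueness of the disintegration, $\gamma_*m_y=m_{\gamma y}$ for almost every
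$y$. For almost every $g\in G$ define a probability measure on $Z_0$ by
\[
\sigma(g)=(g^{-1})_*m_{gQ}.
\]
Then $\sigma(\gamma g)=\sigma(g)$ and $\sigma(gq)=(q^{-1})_*\sigma(g)$ for
$\gamma\in\Gamma$ and $q\in Q$. The integral of $\sigma$ against the
$G$-invariant probability measure on $\Gamma\backslash G$ is thus a
$Q$-invariant probability measure on $Z_0$. This contradicts
Lemma~\ref{nomeasure}.
\end{proof}

\section{Maximal Haagerup subfactors of type $III$}

We can now answer Problem~5.5 of~\cite{J-S}.

\begin{Theorem}\label{mainH}
Let $\Gamma$ be a lattice in $G=\PSL_n(\RR)$, $n\geq3$. The type $III_1$ factor
$\M_P$ is a maximal Haagerup subalgebra of $\M_G$. For $P\neq Q\neq G$, it is
a proper maximal Haagerup subalgebra of the type $III_1$ factor $\M_Q$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{comm} and the noncommutative factor theorem, the von Neumann
algebras between $\M_G'=\N_G$ and $\M_P'=\N_P$ are the algebras $\N_Q$. By
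Theorem~\ref{nonH}, only $\N_P$ has the Haagerup property. So $\M_P$ is maximal
Haagerup in $\M_G$ by Lemma~\ref{dual}, and hence in each $\M_Q$. For $Q\neq P$
the algebra $\M_Q$ fails the Haagerup property, since its commutant does, and
so $\M_Q\neq\M_P$. The types are given by Lemma~\ref{type}.
\end{proof}

The factor $\M_P$ is injective. There are non-injective examples as well.

\begin{Corollary}
For $Q\neq P$, the non-injective type $III_1$ factor
$\M_P\otime\L(\mathbb F_2)$ is a proper maximal Haagerup subalgebra of
$\M_Q\otime\L(\mathbb F_2)$.
\end{Corollary}
\begin{proof}
Both $\M_P$ and $\L(\mathbb F_2)$ have the Haagerup property, so their tensor
product does. By the splitting theorem of L.~Ge and R.~Kadison~\cite{G-K},
every intermediate algebra has the form $\A\otime\L(\mathbb F_2)$ with
$\M_P\subseteq\A\subseteq\M_Q$. If it has the Haagerup property, so does $\A$,
and $\A=\M_P$.
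\end{proof}

\section{Stabilizers of two subspaces}

From now on $\Gamma=\SL_n(\ZZ)$ with $n\geq3$, and $\Gamma_V$ is the stabilizer
of a subspace $V$ of $\QQ^n$. The center of $\Gamma$ is $\Gamma\cap\{\pm1\}$.

Let $V\neq W$ be subspaces of the same dimension $k$. We use a basis of $\QQ^n$
divided into four sets $I,A,B,D$, such that $I\cup A$ spans $V$ and $I\cup B$
spans $W$. Thus $|A|=|B|\geq1$. For basis vectors $x\neq y$, let $e_{xy}$ send
$y$ to $x$ and the other basis vectors to zero. For sufficiently divisible $N$,
all the matrices $1+Ne_{xy}$ lie in $\Gamma$. Such a matrix stabilizes $V$ unless
$y\in I\cup A$ and $x\in B\cup D$. It stabilizes $W$ unless $y\in I\cup B$ and
$x\in A\cup D$.

The first lemma is a known consequence of a theorem of J.~Tits~\cite{Ti}: for
$n\geq3$ and $N\geq1$, the elementary matrices with off-diagonal entry $N$
generate a subgroup of finite index in $\SL_n(\ZZ)$.

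\begin{Lemma}\label{index}
A subgroup $K$ of $\Gamma$ that strictly contains $\Gamma_V$ has finite index.
\end{Lemma}
\begin{proof}
Take $g\in K\setminus\Gamma_V$ and put $W=gV$. Then $K$ contains $\Gamma_V$ and
$\Gamma_W$. So it contains $1+Ne_{xy}$, except possibly when $x\in D$ and
$y\in I$. In that case choose $a\in A$. The commutator of $1+Ne_{xa}$ and
$1+Ne_{ay}$ is $1+N^2e_{xy}$. Thus $K$ contains $1+N^2e_{xy}$ for all $x\neq y$.
By Tits' theorem, these matrices generate a subgroup of finite index in the
special linear group of the lattice spanned by our basis. That group is
commensurable with $\Gamma$.
\end{proof}

The \emph{virtual centralizer} of a subgroup $K$ is the group $C$ of elements of
$\Gamma$ that commute with a finite index subgroup of $K$. The Fourier
coefficients of an element of $\L(K)'\cap\L(\Gamma)$ are square summable and
invariant under conjugation by $K$. Hence
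\begin{equation}\label{vc}
\L(K)'\cap\L(\Gamma)\subseteq\L(C).
\end{equation}
Let $C(V,W)$ denote the virtual centralizer of $\Gamma_V\cap\Gamma_W$.

\begin{Lemma}\label{cent}
Let $V\neq W$ have the same dimension $k\geq n/2$.
\begin{enumerate}
\item[(a)] Every element of $C(V,W)$ stabilizes $V$ and $W$.
\item[(b)] If $C(V,W)$ is larger than the center of $\Gamma$, there is
$\gamma\in\Gamma_W$ such that no non-central element of $C(V,W)$ stabilizes
$\gamma V$ or $\gamma^{-1}V$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Call a pair $(x,y)$ of distinct basis vectors \emph{allowed} if $x\in I$, or
$y\in D$, or both lie in $A$, or both lie in $B$. For an allowed pair, every
finite index subgroup of $\Gamma_V\cap\Gamma_W$ contains $1+Ne_{xy}$ for some
$N\geq1$. So each $c\in C(V,W)$ commutes with $e_{xy}$. This means that column
$x$ and row $y$ of $c$ vanish off the diagonal, and that $c_{xx}=c_{yy}$.

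Suppose $c_{rs}\neq0$ with $r\neq s$. Then $r$ is not the second member of an
allowed pair, and $s$ is not the first. Since $k\geq2$, the condition on $r$
forces $I=\{r\}$. The condition on $s$ forces either $D=\{s\}$, or $D=\emptyset$
and $|A|=|B|=1$. If $I$ or $D$ is non-empty, all diagonal entries of $c$ are
equal. If both are empty, $c$ is scalar on $V$ and on $W$. Finally, a rational
eigenvalue of an element of $\Gamma$ is $\pm1$. Therefore a non-central $c$ can
occur only in the following three cases.
\begin{enumerate}
\item $I=D=\emptyset$, and $c$ is an involution with eigenspaces $V$ and $W$.
\item $I=\{r\}$, $D=\{s\}$, and $c=\pm(1+te_{rs})$ with $t\neq0$.
\item $n=3$, $I=\{r\}$, $D=\emptyset$, and $cv=v+f(v)r$ for a linear functional
$f\neq0$ with $f(r)=0$.
\end{enumerate}
In each case $c$ stabilizes $V$ and $W$, which proves (a).

For (b), choose $a\in A$ and $b\in B$, and define a linear map $S$ as follows. In
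case 1, $S$ maps $A$ bijectively onto $B$. In case 2, $Sr=b$ and $Sa=s$. In
case 3, $Sr=b$. All other basis vectors are sent to zero. Then $S^2=0$ and
$SW\subseteq W$. So for sufficiently divisible $N$, the matrix $\gamma=1+NS$
belongs to $\Gamma_W$, and $\gamma^{-1}=1-NS$. Let $V_1$ be $\gamma V$ or
$\gamma^{-1}V$.

In case 1, $V_1$ meets both eigenspaces of $c$ trivially, so it is not
$c$-invariant. In cases 2 and 3, $cv=\pm(v+f(v)r)$ for a functional $f\neq0$
with $f(r)=0$. We have $r\notin V_1$, because $r\pm Nb\notin V$. So $V_1$ can be
$c$-invariant only if $f$ vanishes on it. In case 2, $f$ is non-zero on
$a\pm Ns\in V_1$. In case 3, $V_1$ and $r$ span $\QQ^3$, so $f$ is again non-zero
on $V_1$.
\end{proof}

\section{Maximal non-(T) subalgebras of $\L(\SL_n(\ZZ))$}

Let $u_g$, $g\in\Gamma$, be the canonical unitaries of $\L(\Gamma)$, and let $z$ be
a minimal central projection. Thus $z=1$ for odd $n$, and $z=(1\pm u_{-1})/2$
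for even $n$. Put $v_g=u_gz$, and let $\tau$ be the normalized trace of
$\L(\Gamma)z$. If $g$ is central, $v_g$ is a scalar multiple of $z$. Otherwise
$\tau(v_g)=0$.

To study an intermediate algebra, we apply its conditional expectation to the
group unitaries and locate the result in a relative commutant. This method
goes back to H.~Choda~\cite{HCh}. In our situation the relative commutant can
be diffuse, and Lemma~\ref{cent}(b) serves to deal with that.

\begin{Theorem}\label{galois}
Let $V$ be a proper non-zero subspace of $\QQ^n$, $n\geq3$, and let
$H=\Gamma_V$. Every von Neumann algebra $\A$ with
$\L(H)z\subseteq\A\subseteq\L(\Gamma)z$ equals $\L(K)z$ for a subgroup
$K\supseteq H$. Either $K=H$, or $K$ has finite index in $\Gamma$.
\end{Theorem}
\begin{proof}
The inverse transpose is an automorphism of $\Gamma$ that fixes $z$ and carries
$\Gamma_V$ onto $\Gamma_{V^\perp}$. So we may assume $\dim V\geq n/2$. Let
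${\bf E}$ be the trace preserving conditional expectation onto $\A$, and put
\[
K=\{g\in\Gamma:v_g\in\A\},\qquad p_g={\bf E}(v_g)v_g^*.
\]
Then $K$ is a subgroup containing $H$. If $h\in K\cap gKg^{-1}$, then
\[
v_h{\bf E}(v_g)={\bf E}(v_gv_{g^{-1}hg})={\bf E}(v_g)v_{g^{-1}hg}.
\]
Therefore
\begin{equation}\label{commute}
p_g\ \text{commutes with}\ \L(K\cap gKg^{-1}).
\end{equation}
For $g\notin H$, the group $K\cap gKg^{-1}$ contains $\Gamma_V\cap\Gamma_{gV}$.
By~(\ref{vc}) and Lemma~\ref{cent}(a),
\[
p_g\in\L(C(V,gV))z\subseteq\L(H)z\subseteq\A .
\]
Applying ${\bf E}$ to ${\bf E}(v_g)=p_gv_g$ gives $p_g^2=p_g$. As $p_g$ is a
contraction, it is a projection. It equals $z$ exactly when $g\in K$.

If $p_g=0$ for all $g\notin H$, then ${\bf E}$ maps $\L(\Gamma)z$ into $\L(H)z$,
and we are done. So assume that $p=p_g\neq0$ for some $g\notin H$, and put
$W=gV$. We claim that $K\neq H$.

If $C(V,W)$ is the center of $\Gamma$, then $p$ is a scalar. Hence $p=z$ and
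$g\in K$. Otherwise, take $\gamma\in\Gamma_W$ as in Lemma~\ref{cent}(b). Note
that $\gamma\notin H$, by part (a) of that lemma. Since $pv_g\in\A$ and
$g^{-1}\gamma g\in H$,
\[
w=pv_\gamma p=(pv_g)\,v_{g^{-1}\gamma g}\,(pv_g)^*\in\A .
\]
Thus $\tau(wv_\gamma^*)=\tau(w{\bf E}(v_\gamma)^*)=\tau(wv_\gamma^*p_\gamma)$. With
$p'=v_\gamma pv_\gamma^*$, this reads
\begin{equation}\label{triple}
\tau\bigl(pp'(z-p_\gamma)\bigr)=0 .
\end{equation}
The three projections in~(\ref{triple}) lie in the algebras of the groups
\[
C_1=C(V,W),\qquad C_2=\gamma C_1\gamma^{-1}=C(\gamma V,W),\qquad
C_3=C(V,\gamma V).
\]
Suppose $c_i\in C_i$ and $c_1c_2c_3$ is central. Both $c_2$ and $c_3$ stabilize
$\gamma V$, hence so does $c_1$, and $c_1$ is central by the choice of $\gamma$.
Both $c_1$ and $c_3$ stabilize $V$, hence so does $c_2$. Then
$\gamma^{-1}c_2\gamma\in C_1$ stabilizes $\gamma^{-1}V$, so $c_2$ is central. It
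follows that $c_3$ is central too. Consequently
\[
\tau(a_1a_2a_3)=\tau(a_1)\tau(a_2)\tau(a_3)
\]
for $a_i=v_{c_i}$ with arbitrary $c_i\in C_i$. By linearity and normality in each
variable, this holds for all $a_i\in\L(C_i)z$. Now~(\ref{triple}) becomes
$\tau(p)^2\tau(z-p_\gamma)=0$. So $p_\gamma=z$ and $\gamma\in K\setminus H$. This
proves the claim.

By Lemma~\ref{index}, $K$ has finite index in $\Gamma$. For every $g$, the group
$K\cap gKg^{-1}$ then has finite index. Its virtual centralizer commutes with
all matrix units, and so equals the center of $\Gamma$. By~(\ref{vc})
and~(\ref{commute}), each $p_g$ is a scalar. Thus ${\bf E}(v_g)=v_g$ for $g\in K$
and ${\bf E}(v_g)=0$ for $g\notin K$. Hence $\A=\L(K)z$.
\end{proof}

The following theorem answers Problem~5.4 of~\cite{J-S}.

\begin{Theorem}\label{mainT}
Let $n\geq3$, and let $H$ be the stabilizer in $\Gamma=\SL_n(\ZZ)$ of the plane
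spanned by the first two standard basis vectors. If $n$ is odd, then $\L(H)$
is a maximal non-(T) subalgebra of $\L(\Gamma)$. If $n$ is even and
$z=(1\pm u_{-1})/2$, then so is $\L(H)z\oplus\L(\Gamma)(1-z)$.
\end{Theorem}
\begin{proof}
In both cases the algebra is $\B=\L(H)z\oplus\L(\Gamma)(1-z)$, with $z=1$ for odd
$n$. The action of $H$ on the plane gives a homomorphism onto $\PGL_2(\ZZ)$,
which is trivial on the center of $\Gamma$. The group $\PGL_2(\ZZ)$ is infinite
and virtually free. So $H$ carries an unbounded conditionally negative
definite function $\ell$, with $\ell(1)=0$, that is constant on cosets of the
center. For $t>0$, the formula $\theta_t(v_h)=e^{-t\ell(h)}v_h$ defines a unital,
trace preserving, completely positive map of $\L(H)z$. These maps tend to the
identity pointwise as $t\to0$, while
\[
\sup_{h\in H}\|\theta_t(v_h)-v_h\|_2=1\qquad(t>0).
\]
Thus $\L(H)z$, and hence $\B$, fails property (T).

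A von Neumann subalgebra of $\L(\Gamma)$ that strictly contains $\B$ contains $z$.
By Theorem~\ref{galois}, it equals $\L(K)z\oplus\L(\Gamma)(1-z)$ with $K$ of finite
index in $\Gamma$. Both $K$ and $\Gamma$ have property (T)~\cite{B-H-V}. Therefore
both summands have property (T), and so does their sum.
\end{proof}

\begin{Corollary}
The algebra $\L(\ZZ^2\rtimes\GL_2(\ZZ))$ of the stabilizer of a rational plane
is a maximal non-(T) subalgebra of $\L(\SL_3(\ZZ))$.
\end{Corollary}

\section{Concluding remarks}

\subsection{}
Lemma~\ref{measures} and the proof of Theorem~\ref{nonH} make no use of the
matrix form of $G$, apart from Lemma~\ref{nomeasure}. The noncommutative factor
theorem is available for other simple groups of higher rank. Extending
Theorem~\ref{mainH} to such a group thus reduces to the corresponding statement
about invariant measures for its parabolic subgroups.

All the examples in section 3 are of type $III_1$.

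\medskip
{\bf Question 1:} Does a similar construction, for lattices in groups over other
local fields, give maximal Haagerup subfactors of type $III_\lambda$,
$0<\lambda<1$? Are there natural examples of type $III_0$?

\subsection{}
Theorem~\ref{galois} uses the maximality of the parabolic subgroup twice: in
Lemma~\ref{index}, and in the computation of the virtual centralizers. For the
stabilizer of a longer flag, there are intermediate subgroups of infinite index.

\medskip
{\bf Question 2:} For which flags in $\QQ^n$, with stabilizer $H$, does every von
Neumann algebra between $\L(H)z$ and $\L(\SL_n(\ZZ))z$ come from a subgroup?

\end{document}
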